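\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\m}{\setminus}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title[Polar degree and hyperplane sections]{A short proof of Huh's conjectures for the polar degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siersma, Steenbrink and Tib\u ar proved two conjectures of Huh on projective hypersurfaces with isolated singularities: the classification in polar degree $2$, and a finiteness statement for every fixed polar degree. We give a short proof of both, with better bounds, by moving a general hyperplane section to first order.
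\end{abstract}

\maketitle

\section{Introduction}

Consider a hypersurface $V=\{f=0\}\subset\bP^n$, where $n\ge2$ and $f\in\bC[x_0,\dots,x_n]$ is a reduced form of degree $d\ge 2$. Its \emph{polar degree} $\pol(V)$ is the number of points in a general fibre of the map
\[
\grad f:\bP^n\m\Sing V\to\bP^n .
\]
Cones have polar degree $0$, since their partial derivatives are linearly dependent. Quadrics have polar degree at most $1$, since their gradient is linear.

Throughout this note $V$ has only isolated singularities. Then $\pol(V)$ equals $(d-1)^n$ minus the total Milnor number of $V$, see \cite{DP}, so a small polar degree means that $V$ is nearly as singular as a cone. Dolgachev \cite{Do} found the plane curves of polar degree $1$. Dimca and Papadima \cite{DP} conjectured that this value does not occur when $n\ge3$ and $d\ge 3$. After partial results, among them \cite{Di,Ah}, this was proved by Huh \cite{Huh}, who bounded the sectional Milnor numbers of $V$ by $\pol(V)$.

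For polar degree $2$, Huh \cite[Conjecture 20]{Huh} proposed the following list of three surfaces and nine curves. We write $Q=x_1^2+x_0x_2$ and $C=x_1^3+x_0^2x_2$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
$(n,d)$ & $f$\\
\hline
$(3,3)$ & $x_0x_1^2+x_1x_2^2+x_1x_3^2+x_2^3$,\\
 & $x_0x_1x_2+x_0x_3^2+x_1^3$,\qquad $x_0x_1x_2+x_3^3$\\
\hline
$(2,5)$ & $x_0Q(Q+x_0^2)$\\
\hline
$(2,4)$ & $Q(Q+x_0^2)$,\qquad $x_0(x_0+x_1)Q$,\qquad $x_0x_2Q$,\\
 & $x_0x_1x_2(x_0+x_1)$,\qquad $x_0C$,\qquad $x_2C$\\
\hline
$(2,3)$ & $C$,\qquad $x_1Q$\\
\hline
\end{tabular}
\end{center}
\medskip

He also predicted that no fixed positive polar degree occurs for large $n$ and $d$. Siersma, Steenbrink and Tib\u ar \cite{SST} settled both questions. We give a new proof of their two theorems, adding the inequality \eqref{eq:main} to the second.

\begin{theorem}\label{t:pol2}
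Up to a linear change of coordinates, the projective hypersurfaces with isolated singularities and polar degree $2$ are the twelve in the table. In particular, they all have $n\le3$.
\end{theorem}

\begin{theorem}[Finiteness Theorem]\label{t:finite}
Let $k\ge2$, and let $K_k$ be the set of pairs $(n,d)$, with $n\ge2$ and $d\ge3$, realized by hypersurfaces with isolated singularities and polar degree $k$. Then $K_k$ is finite. More precisely, every $(n,d)\in K_k$ satisfies
\begin{equation}\label{eq:main}
n+\lfloor d/2\rfloor\le k+2 .
\end{equation}
\end{theorem}

For $k=2$ the solutions of \eqref{eq:main} are exactly the four pairs in the table.

The idea is to study a smooth hyperplane section instead of the singular points. Let $R$ be the Jacobian ring of a general section $V\cap\{x_0=0\}$, and let $g\in R$ be the class of $\partial f/\partial x_0$. When the hyperplane moves, the Hodge structure of the cyclic cover branched along the section varies through multiplication by the elements $x_ig$. On the other hand, each nontrivial eigenspace of its cohomology has a constant part of codimension at most $\pol(V)$. So $\pol(V)$ bounds the graded pieces of the ideal $gR$ (Proposition \ref{p:key}). These pieces are large by Macaulay's duality (Lemma \ref{l:multiples}).

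The proof in \cite{SST} combines Huh's inequality with the Varchenko--Steenbrink semicontinuity of the spectrum. In polar degree $2$ it also needs Arnold's classification, the spectra of the series $A,D,E,J$, and separate arguments for quartic surfaces, cubic threefolds and cubic fourfolds. None of this is used here. We still use Hodge theory, but only the classical facts of \S\ref{ss:prop}. As in \cite{SST}, the equations in the table come from the older classifications of plane curves \cite{FM} and cubic surfaces \cite{BW}.

The individual steps have precedents. Dimca \cite{Di} and Ahmed \cite{Ah} compared the polar degree with the cohomology of a general section and with its monodromy eigenspaces, obtaining conditions on the local monodromies of $V$. The first order variation of hyperplane sections was studied by Beauville \cite{Be}, and for isolated singularities in \cite{INT}. The description of the eigenspaces of a cyclic cover by the Jacobian ring is as in Carlson and Toledo \cite{CT}. Playing a constant class against multiplication in $R$ is the method of the infinitesimal Noether--Lefschetz theorem \cite{CGGH}, and the complete intersection argument in Lemma \ref{l:multiples} is borrowed from the study of Noether--Lefschetz loci by Voisin \cite{Vo89} and Otwinowska \cite{Ot}. To our knowledge, Proposition \ref{p:key} and the resulting bounds for $n\ge3$ are new.

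\section{The Jacobian ring and the variation argument}

\subsection{Properties}\label{ss:prop}
Cohomology has complex coefficients. Besides the Hodge--Riemann bilinear relations, we use the following four results.

\begin{description}
\item[Cells] Let $U=\bP^n\m V$ and let $H$ be a general hyperplane. Up to homotopy, $U$ is obtained from $U\cap H$ by attaching $\pol(V)$ cells of dimension $n$. In particular $\pol(V)=(-1)^n\chi(U\m H)$. See \cite[Theorem 1]{DP}.

\item[Duality] Let $A$ be the quotient of $\bC[x_1,\dots,x_n]$ by $n$ forms of degrees $e_1,\dots,e_n$ whose only common zero is the origin, and let $\sigma=\sum(e_i-1)$. Then $A_j=0$ for $j>\sigma$, $\dim A_\sigma=1$, and the product $A_j\times A_{\sigma-j}\to A_\sigma$ is a perfect pairing. This is Macaulay's theorem \cite[Theorem 6.19]{Vo}.

\item[Residues] Let $Y=\{\Phi=0\}\subset\bP^n$ be smooth of degree $d$. Let $R^\Phi$ be its Jacobian ring, the quotient of the polynomial ring by the partial derivatives of $\Phi$. Let $\Omega$ be the contraction of the volume form of $\bC^{n+1}$ with the Euler field. For $q\ge0$, the map $a\mapsto\Res(a\Omega/\Phi^{q+1})$ induces an isomorphism
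\[
R^\Phi_{(q+1)d-n-1}\simeq H^{n-1-q,q}_{\prim}(Y).
\]
If $\Phi_t$ is a deformation of $\Phi=\Phi_0$, the Gauss--Manin derivative along $\partial/\partial t_i$ induces maps $\theta_i:H^{p,q}_\prim(Y)\to H^{p-1,q+1}_\prim(Y)$ on the graded pieces of the Hodge filtration $F^\bullet$. Up to nonzero constants, they are given by multiplication by $\partial\Phi_t/\partial t_i|_{t=0}$. These results of Griffiths and Carlson--Griffiths are \cite[Corollary 6.12 and Theorem 6.13]{Vo}.

\item[Strictness] The cohomology of a smooth variety $Z$ carries a functorial mixed Hodge structure. If $Y\subset Z$ is smooth and projective, the image of the restriction $r:H^i(Z)\to H^i(Y)$ is a Hodge substructure, and $r(F^pH^i(Z))=\operatorname{im}r\cap F^pH^i(Y)$. See \cite[2.3.5 and 3.2.5]{De}.
\end{description}

\subsection{The general hyperplane section}
For the rest of this section, $n\ge3$, $d\ge3$, and $V$ is not a cone. Choose coordinates in which $H=\{x_0=0\}$ is a general hyperplane, and put
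\[
S=\bC[x_1,\dots,x_n],\qquad \varphi=f|_{x_0=0},\qquad g=\frac{\partial f}{\partial x_0}\Big|_{x_0=0}.
\]
Let $I\subset S$ be generated by the partial derivatives of $\varphi$, and let $R=S/I$. The section $V\cap H$ is smooth, so duality applies to $R$ with $\sigma=n(d-2)$.

\begin{lemma}\label{l:nonzero}
The class of $g$ in $R_{d-1}$ is not zero.
\end{lemma}

\begin{proof}
As $V$ is not a cone, each $v\in\bP^n$ defines a polar hypersurface $P_v=\{\sum v_i\,\partial f/\partial x_i=0\}$ of degree $d-1\ge2$. If $g\in I$, then some $P_v$ contains $H$.

The base locus of the polars is the finite set $\Sing V$. By Bertini's theorem the general $P_v$ has finitely many singular points. It therefore contains no hyperplane, because a reducible form on $\bP^n$, $n\ge3$, is singular along a set of positive dimension. Thus the polars that contain a hyperplane form a family of dimension at most $n-1$, and each of them contains only finitely many hyperplanes. Since hyperplanes depend on $n$ parameters, the general one lies in no polar.
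\end{proof}

We set
\[
h_j=\dim gR_j,\qquad s=\sigma-(d-1)=(n-1)(d-2)-1 .
\]
By Lemma \ref{l:nonzero} and duality, $gR_s\ne0$. Hence $h_j\ge1$ for $0\le j\le s$.

\subsection{Variation of the cyclic cover}

\begin{proposition}\label{p:key}
If $0\le j<s$ and $d$ does not divide $n+j$, then
\begin{equation}\label{eq:pair}
\pol(V)\ge h_j+h_{j+1}.
\end{equation}
Consequently $\pol(V)>h_i$ whenever $0<i<s$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:pair}, which applies to at least one of $j=i-1$ and $j=i$.

To prove \eqref{eq:pair}, write $n+j+b=(q+1)d$ with $1\le b\le d-1$, and put $p=n-1-q$, $\zeta=\exp(2\pi\sqrt{-1}/d)$ and $\lambda=\zeta^b\ne1$. Let $X$ be the \emph{smooth locus} of $\{f=w^d\}\subset\bP^{n+1}$. It has the automorphism $\tau:w\mapsto\zeta w$, and a subscript $\lambda$ will denote the $\lambda$-eigenspace of $\tau^*$. For $t$ in a small ball around $0\in\bC^n$, the hyperplane $x_0=\sum t_ix_i$ cuts out on $X$ a smooth projective hypersurface $Y_t\subset\bP^n$, with equation
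\[
\Phi_t=f\Big(\sum t_ix_i,x_1,\dots,x_n\Big)-w^d .
\]
Note that $\partial\Phi_t/\partial t_i|_{t=0}=x_ig$. Let $E_t=H^{n-1}(Y_t)_\lambda$. This space is primitive, because $\tau$ fixes the hyperplane class. Let $W_t$ be the image of the restriction $r_t:H^{n-1}(X)_\lambda\to E_t$.

\smallskip
\noindent\emph{Step 1. The codimension of $W_0$ in $E_0$ is at most $\pol(V)$.}
Put $M=X\cap\{w\ne0\}$ and $M_0=M\cap Y_0$. The complements $X\m M$ and $Y_0\m M_0$ are smooth divisors fixed pointwise by $\tau$. By the Gysin sequence, removing them does not change the $\lambda$-eigenspaces of cohomology. So $E_0/W_0$ is the cokernel of $H^{n-1}(M)_\lambda\to H^{n-1}(M_0)_\lambda$, and it embeds in $H^n(M,M_0)_\lambda$.

The pair $(M,M_0)$ is an unramified cyclic cover of $(U,U\cap H)$ with group $\langle\tau\rangle$. Lifting the cells, we see that $H^n(M,M_0)$ is a sum of $\pol(V)$ copies of the regular representation. Its $\lambda$-eigenspace therefore has dimension $\pol(V)$.

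\smallskip
\noindent\emph{Step 2. The maps $\theta_i$ kill $W_0$ and take values in a complement of it.}
Let $N_t\subset E_t$ be the orthogonal of $W_t$ for the form $\int_{Y_t}u\wedge\bar v$. By strictness, $W_t$ is the sum of its Hodge components. The Hodge components of $E_t$ are mutually orthogonal, and on each of them a multiple of the form is positive definite. Hence $E_t=W_t\oplus N_t$, compatibly with the Hodge decomposition. This splitting is flat, since the form and the sections $t\mapsto r_t(u)$ are flat. It is therefore preserved by the $\theta_i$.

By strictness again, a class in $W_0^{p,q}$ equals $r_0(u)$ for some $u\in F^pH^{n-1}(X)_\lambda$. It extends to the flat section $t\mapsto r_t(u)$ of $F^pE_t$, so it is killed by every $\theta_i$. Thus
\begin{equation}\label{eq:theta}
\theta_i(W_0^{p,q})=0,\qquad \theta_i(E_0^{p,q})\subset N_0^{p-1,q+1}\qquad (1\le i\le n).
\end{equation}

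\smallskip
\noindent\emph{Step 3. Translation to $R$.}
The Jacobian ring of $\Phi_0=\varphi-w^d$ is $R\oplus wR\oplus\dots\oplus w^{d-2}R$. Since $\tau^*\Omega=\zeta\Omega$, the eigenvalue $\lambda$ corresponds under the residue map to the summand $w^{b-1}R$. This gives identifications
\[
E_0^{p,q}=R_j,\qquad E_0^{p-1,q+1}=R_{j+d},
\]
under which $\theta_i$ is multiplication by $x_ig$, up to a nonzero constant.

If $a\in W_0^{p,q}$, then $x_iga=0$ for all $i$ by \eqref{eq:theta}. As $ga$ has degree $j+d-1<\sigma$, duality gives $ga=0$. So $N_0^{p,q}\simeq R_j/W_0^{p,q}$ surjects onto $gR_j$. Also by \eqref{eq:theta}, $N_0^{p-1,q+1}$ contains $\sum_i x_igR_j=gR_{j+1}$. Together with Step 1, this yields
\[
\pol(V)\ge\dim N_0\ge h_j+h_{j+1}. \qedhere
\]
\end{proof}

\subsection{Multiples of an element of $R$}

\begin{lemma}\label{l:multiples}
Let $0\ne a\in R_e$ and $1\le j\le d-2$, and put $c=\lfloor e/(d-1-j)\rfloor$. If $c<n$, then
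\[
\dim aR_j\ge\binom{n-c-1+j}{j}.
\]
\end{lemma}

\begin{proof}
Let $J\subset S$ be the annihilator of $a$, so that $I\subset J$ and $aR_j\simeq S_j/J_j$. Let $Z\subset\bC^n$ be the common zero set of $J_j$, and let $\rho$ be its codimension. Then $\rho$ general forms of $J_j$ cut out a cone of dimension $n-\rho$, and $n-\rho$ general forms of $I_{d-1}$ cut this cone down to the origin. By duality for these $n$ forms, $J$ contains every form of degree greater than
\[
\rho(j-1)+(n-\rho)(d-2)=\sigma-\rho(d-1-j).
\]
But $aR_{\sigma-e}\ne0$, by duality for $R$. Hence $\rho(d-1-j)\le e$, that is, $\rho\le c$.

Since $\dim Z\ge n-c$, some $n-c$ of the coordinates are algebraically independent on $Z$. The forms of degree $j$ in these coordinates inject into $S_j/J_j$.
\end{proof}

\section{Hypersurfaces of polar degree $2$}

\begin{theorem}\label{t:bound}
Let $V\subset\bP^n$ be a hypersurface of degree $d$ with isolated singularities which is not a cone.
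\begin{enumerate}
\item[(a)] If $n\ge3$ and $d\ge4$, then $\pol(V)>\binom{n-2+m}{m}$, where $m=\lfloor d/2\rfloor-1$.
\item[(b)] If $n\ge4$ and $d=3$, then $\pol(V)>n-2$.
\end{enumerate}
In both cases $\pol(V)\ge n-2+\lfloor d/2\rfloor\ge3$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{l:multiples} to $a=g$, so that $e=d-1$.

(a) Take $j=m$. Then $d-1-j=\lceil d/2\rceil$, so $c=1$ and $h_m\ge\binom{n-2+m}{m}$. Since $0<m<2d-5\le s$, Proposition \ref{p:key} gives $\pol(V)>h_m$.

(b) Take $j=1$. Then $c=2$ and $h_1\ge n-2$. Since $s=n-2>1$, Proposition \ref{p:key} gives $\pol(V)>h_1$.

The last assertion follows because $\binom{n-2+m}{m}\ge n-2+m$ in case (a).
\end{proof}

\subsection{Proof of Theorem \ref{t:pol2}}
If $\pol(V)=2$, then $V$ is neither a cone nor a quadric. By Theorem \ref{t:bound}, it is a plane curve or a cubic surface. These two cases are known, see \cite[Proposition 21]{Huh}. The reduced plane curves of polar degree $2$ are the nine curves of the table, by Fassarella and Medeiros \cite{FM}. The cubic surfaces with isolated singularities and polar degree $2$, that is, with total Milnor number $6$, are the three surfaces of the table, by the classification of Bruce and Wall \cite{BW}. \qed

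\begin{remark}
By \cite{BW}, a cubic surface with isolated singularities which is not a cone has total Milnor number at most $6$. So Theorem \ref{t:bound} also reproves Huh's theorem that $\pol(V)\ne1$ for $n\ge3$ and $d\ge3$. The cubic threefold of polar degree $3$ in \cite[\S4.4]{Huh} shows that (b) is sharp for $n=4$.
\end{remark}

\section{Arbitrary polar degree: proof of Theorem \ref{t:finite}}

\subsection{Plane curves}
The bound we need for $n=2$ is due to Shin \cite{Sh}, following P\l oski \cite{Pl}. We include a proof by Euler characteristics, in the spirit of \cite{DP,FM} and \cite[\S3.2]{Huh}.

\begin{lemma}\label{l:curves}
A reduced plane curve $V$ of degree $d$ which is not a cone satisfies $\pol(V)\ge\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
Let the components of $V$ have degrees $d_i$ and geometric genera $\gamma_i$. Let $\Gamma$ be the connected graph whose vertices are the components and the singular points of $V$, with one edge for each branch at a singular point, joining that point to the component of the branch. Computing $\chi(V\m H)$ on the normalization gives
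\[
\pol(V)=1-\chi(V\m H)=\sum_i(2\gamma_i+d_i-1)+b_1(\Gamma).
\]
If exactly $l$ components are lines, the sum is at least $(d-l)/2$. So it suffices to show that $b_1(\Gamma)\ge(l-1)/2$, and we may assume $l\ge2$.

If the lines are not concurrent, three of them form a triangle, which gives a cycle in $\Gamma$. Each further line meets the triangle in at least two points and adds an independent cycle. Thus $b_1(\Gamma)\ge l-2\ge(l-1)/2$.

If all the lines pass through a point $o$, then $V$ has a component $D$ of degree at least $2$. A line $L$ that meets $D$ at a point $o'\ne o$ gives a path $o,L,o',D$ in $\Gamma$. A line that meets $D$ only at $o$ is tangent to a branch of $D$ there, since $\operatorname{mult}_oD<\deg D$, and this branch is an edge from $o$ to $D$. We obtain $l$ distinct paths from $o$ to $D$ which meet only at their ends. Thus $b_1(\Gamma)\ge l-1$.
\end{proof}

\subsection{Bounds for the dimension and the degree}

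\begin{proof}[Proof of Theorem \ref{t:finite}]
A hypersurface of polar degree $k\ge2$ is not a cone. Inequality \eqref{eq:main} is Lemma \ref{l:curves} if $n=2$, it reads $k\ge2$ if $(n,d)=(3,3)$, and it is contained in Theorem \ref{t:bound} otherwise. It leaves finitely many pairs $(n,d)$.
\end{proof}

\begin{remark}
The explicit bounds for $(n,d)\in K_k$ obtained in \cite[\S4]{SST} follow as well. Their upper bound for $d$ is at least $(n+1)(k+2)/(n-1)$. Lemma \ref{l:curves} and Theorem \ref{t:bound}(a) give the smaller bounds
\[
d\le2k+1\quad(n=2),\qquad d\le2k-1\quad(n=3),\qquad d\le k+1\quad(n\ge4),
\]
where we use $d\le2m+3$ and, in the last case, $\binom{m+2}{2}\ge2m+1$.

Their bound for the dimension is $n<\max\{k,5+3\log_2k\}$, which is automatic for $n\le7$. Let $n\ge8$, so that $s\ge3$. For $1\le i\le3$, Lemma \ref{l:multiples} with $j=1$ and $0\ne a\in gR_{i-1}$ gives $h_i\ge n-i-1$. Inequality \eqref{eq:pair} applies to $j=1$ or to $j=2$, and so $k\ge2n-7>n$.
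\end{remark}

\end{document}
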